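\documentclass[aps,pra,amsmath,amssymb,onecolumn,notitlepage]{revtex4-2}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bq}{{\bf q}}
\newcommand{\br}{{\bf r}}
\newcommand{\eb}{\varepsilon_b}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}

\title{A convergent renormalization group expansion for the normal phase of 2D Fermi gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the renormalization group (RG) expansion for the equation of state of a balanced 2D Fermi gas with zero-range attraction can be carried to all orders and summed. Let $L=\ln(T/\eb)$, with $\eb$ the two-body binding energy. At every fugacity and for sufficiently large $L$, the pressure is analytic, its expansion in $1/L$ is Borel summable, and a rearrangement of this expansion in products of running couplings converges to the exact pressure. We give the coefficients through third order for arbitrary degeneracy. We also show that at weak coupling the peak in the normalized density lies at $\beta\mu\simeq\ln L+\ln\ln L$, far from the pairing transition.
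\end{abstract}

\maketitle

\section{Introduction}

Interacting fermions in two dimensions (2D) are central to condensed matter physics, but few of their thermodynamic properties can be computed with a known error. Ultracold atoms offer a clean setting for this problem~\cite{Bloch,Levinsen}, since a two-component gas with short-range attraction has a single interaction parameter, the binding energy $\eb$ of its two-body bound state. Experiments on these gases have detected pairing~\cite{Feld}, the superfluid transition~\cite{Murthy}, and the anomalous breaking of scale invariance~\cite{Holten}. They have also measured the equation of state of the normal phase~\cite{Fenech,Boettcher}, where the ratio of the density $n$ to the ideal-gas density $n_0$ passes through a maximum as a function of $\beta\mu$.

Systematic expansions exist at the two ends of this curve. At small fugacity, the virial coefficients have been computed through fifth order~\cite{Liu,Ngam,Hou}. At $T=0$, the energy is known through third order in the logarithmic coupling~\cite{Bloom,Engelbrecht,KaiserRing,Beane}. The intermediate regime has been studied by self-consistent $t$-matrix theory~\cite{Bauer} and by Monte Carlo methods~\cite{Anderson,AFMC}. Uppalapati and Sheehy~\cite{US} described the whole curve by combining a one-loop renormalization group (RG) equation with the Hartree-Fock approximation, and observed that the peak lies close to the mean-field pairing transition. Their equation of state is a leading-order result without an error estimate.

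Rigorous results are more limited. For dilute repulsive gases the leading interaction correction has been established~\cite{LSS,Seiringer}, and in 2D there is an upper bound on the energy at the next order~\cite{HSS}. The stability of the attractive zero-range gas was proved only recently~\cite{Goto}. Convergent RG constructions of 2D Fermi liquids~\cite{DR,BGM} reach very low temperatures, but keep a fixed ultraviolet (UV) cutoff.

In this paper we carry the RG for the zero-range gas to all orders. With $L=\ln(T/\eb)$, perturbation theory gives a formal series $p_0+\sum_kp_k(\beta\mu)/L^k$ for the dimensionless pressure $p$. We show that, for any $\beta\mu$ and sufficiently large $L$, this series is Borel summable, and that the exact pressure is the sum of the {\em convergent\/} series
\be
p=p_0+\frac{p_1}{L}+\frac{p_2}{L(L+1)}+\frac{p_2+p_3}{L(L+1)(L+2)}
+\frac{2p_2+3p_3+p_4}{L(L+1)(L+2)(L+3)}+\cdots .
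\label{eq:intro}
\ee
The factor $1/(L+n)$ is the running coupling at the energy $e^nT$. No nonperturbative term has to be added, in contrast with $T=0$, where pairing is expected to obstruct Borel summation~\cite{Marino}.

Our method follows the constructive RG for the Gross-Neveu and Yukawa models~\cite{GK,FMRS,Lesniewski}, in which the Pauli principle makes each RG step converge. The new ingredient is the treatment of the relevant and marginal terms. In the vacuum these are known exactly~\cite{Nikolic}. Their thermal corrections come from lines that wind around the imaginary-time circle, as in the diagrammatic virial expansion~\cite{Leyronas}, and we bound these corrections using analyticity in $\mu$.

Section~\ref{sec:H} defines the model and states the result precisely. Section~\ref{sec:RG} sets up the RG transformation, and Sec.~\ref{sec:run} controls the running coupling. In Sec.~\ref{sec:int} we integrate the flow and remove the cutoff, and in Sec.~\ref{sec:sum} we sum the series. Section~\ref{sec:eos} gives the equation of state through third order, Sec.~\ref{sec:peak} locates the density peak, and Sec.~\ref{sec:end} concludes.

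\section{Hamiltonian}
\label{sec:H}

We set $\hbar=k_{\rm B}=1$, and measure energies in units of $T$ and lengths in units of $\lambda_T=\sqrt{2\pi/mT}$. Thus $\mu$ stands for $\beta\mu$, the fugacity is $z=e^\mu$, and the kinetic energy is $\epsilon_k=k^2/4\pi$. The heat kernel is $K_\tau(\br)=\tau^{-1}e^{-\pi r^2/\tau}$, which satisfies $K_\tau^2=K_{\tau/2}/2\tau$. In a periodic box of side $\ell$, the Hamiltonian is
\be
H=\sum_{\bk,\sigma}(\epsilon_k-\mu)\,\psi^\dagger_{\bk\sigma}\psi_{\bk\sigma}
-2u\int d^2r\,\tilde\psi^\dagger_\uparrow\tilde\psi^\dagger_\downarrow\tilde\psi_\downarrow\tilde\psi_\uparrow .
\ee
The smeared fields $\tilde\psi=K_{a/2}*\psi$, with $0<a\le1$, provide a smooth UV cutoff. We fix the bare coupling by
\be
\frac1u=L+\ln\frac1a-\gamma ,
\label{eq:bare}
\ee
with $\gamma$ Euler's constant. The bound-state condition $1/u=2\int_0^\infty d\epsilon\,e^{-2a\epsilon}/(2\epsilon+\eb)$ then gives $\eb=e^{-L}$ as $a\to0$. At finite $a$ and $\ell$ the interaction is a bounded operator, so $Z={\rm Tr}\,e^{-H}$ is entire in $u$. The pressure $P$ and the density are given by
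\be
p\equiv\beta P\lambda_T^2=\lim_{a\to0}\lim_{\ell\to\infty}\frac{\ln Z}{\ell^2},
\qquad n=\frac{\partial p}{\partial\mu}.
\label{eq:p}
\ee
For the ideal gas, $p_0=-2\,{\rm Li}_2(-z)$ and $n_0=2\rho$, where $\rho\equiv\ln(1+z)$.

To state our main result we allow $\mu$ and $L$ to be complex. For any $Q\ge1$, let
\be
{\cal X}_Q=\{\re\mu\le-1\}\cup\{\re\mu\le Q,\ |\im\mu|\le\pi/2\}.
\ee
There are numerical constants $c$ and $C$ such that the following statements hold for all $Q\ge1$ and $\mu\in{\cal X}_Q$.

(i) The limit in Eq.~(\ref{eq:p}) exists and is analytic in $\mu$ and $L$ whenever the distance from $L$ to the negative real axis exceeds $cQ^2$. In particular, there is no phase transition in this region.

(ii) There are coefficients $p_k(\mu)$, given by renormalized perturbation theory, such that for real $L>cQ^2$ and every $K\ge0$
\be
\Big|p-p_0-\sum_{k=1}^K\frac{p_k}{L^k}\Big|\le\Big[\frac{C(Q^2+K)}{L}\Big]^{K+1}.
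\label{eq:rem}
\ee

(iii) The Borel transform $B(t)=\sum_{k\ge0}p_{k+1}t^k/k!$ converges for $|t|<1$ and extends analytically to $\re t>-1$. For real $L>cQ^2$,
\be
p-p_0=\int_0^\infty dt\,e^{-Lt}B(t)
=\sum_{n=0}^\infty\frac{\sum_{k=0}^n\genfrac{[}{]}{0pt}{}{n}{k}\,p_{k+1}}{L(L+1)\cdots(L+n)} .
\label{eq:main}
\ee
Here $\genfrac{[}{]}{0pt}{}{n}{k}$ are the unsigned Stirling numbers of the first kind, and both the integral and the series converge absolutely.

We prove these statements in Secs.~\ref{sec:RG}--\ref{sec:sum}. Throughout, $\theta\in(0,1)$ is a fixed exponent. The letter $C$ denotes constants that may depend on $\theta$, but not on $Q$, $\mu$, $L$, the cutoffs, or the scale index.

\section{Renormalization group}
\label{sec:RG}

The Dyson series expresses $Z/Z_0$ as a Grassmann Gaussian average $\langle e^V\rangle$. The interaction is $V=2u\int d^2r\,d\tau\,\bar\Phi\Phi$, where $\Phi=\tilde\psi_\downarrow\tilde\psi_\uparrow$ is the pair field. The covariance is $D^{-1}$, where $D=\partial_\tau+\epsilon-\mu$ has eigenvalues $E=-i\omega+\epsilon_k-\mu$, with $\omega$ a fermionic Matsubara frequency. Initially, all such averages are understood as power series in $u$. We write kernels on the infinite plane and time axis. They are to be periodized in $\br$ and antiperiodized in $\tau$, which does not increase their $L^1$ norms.

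We use a block-spin transformation~\cite{Bell} built from $e^{-sD}$, whose kernel $e^{\mu s}K_s(\br)\delta(\tau-s)$ propagates forward in time. Let $h$ be a smooth probability density supported in $[\frac12,1]$, with Laplace transform $\hat h$. For time scales $\tau_j=\tau_0M^{-j}$, define
\be
S_j=\hat h(\tau_jD),\qquad G_j=S_j^2D^{-1},\qquad C_j=S_{j+1}^2(1-S_j^2)D^{-1},
\ee
so that $G_{j+1}=C_j+S_{j+1}G_jS_{j+1}$. We take $\tau_0=\tau_*/Q$. The constants $M\ge16$ and $\tau_*\le1/4$ will be fixed below, in that order.

Let $\xi_j=\tau_j(s+s')$ be independent random times, with $s$ and $s'$ drawn independently from $h$. Then $S_j^2$ is the mean of $e^{-\xi_jD}$, and
\be
C_j(\br,\tau)=e^{\mu\tau}K_\tau(\br)\,{\rm Prob}(\xi_{j+1}<\tau<\xi_{j+1}+\xi_j).
\label{eq:Cj}
\ee
This kernel is entire in $\mu$ and supported in $0<\tau<4\tau_j$.

We start from $V^{(N)}=V$, with the covariance $D^{-1}$ replaced by $G_N$; the limit $N\to\infty$ is taken in Sec.~\ref{sec:int}. The RG transformation is
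\be
e^{V^{(j)}(\psi)}=\big\langle e^{V^{(j+1)}(\zeta+S_{j+1}\psi)}\big\rangle_{C_j},
\label{eq:step}
\ee
where the average is over $\zeta$, and $\bar\psi$ is transformed to $\bar\psi S_{j+1}$. It gives $\langle e^V\rangle_{G_N}=\langle e^{V^{(0)}}\rangle_{G_0}$.

To estimate one step, write a translation-invariant functional as $V=\sum_{m\ge0}V_m$, where $V_m$ contains $m$ factors each of $\bar\psi$ and $\psi$. Let $|V_m|$ be the $L^1$ norm (total variation) of its antisymmetrized kernel per unit space-time volume, and let $|V|_\eta=\sum_m\eta^{2m}|V_m|$. For a covariance ${\cal C}$, let $\alpha$ bound its $L^1$ norm and let $\kappa^2$ bound $\ell^{-2}\sum_{\bk,\omega}|\hat{\cal C}|$, so that $\kappa$ is a Gram constant.

We use the Gaw\c{e}dzki-Kupiainen-Lesniewski bound~\cite{GK,Lesniewski,GMR}. It states that the connected expectation of $n$ monomials containing $F$ fields in all satisfies
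\be
|\langle{\cal M}_1;\dots;{\cal M}_n\rangle_c|\le\kappa^{F-2(n-1)}\sum_{\rm trees}\ \prod_{\rm lines}|{\cal C}| ,
\ee
where a tree is a set of $n-1$ contractions connecting the monomials. If ${\cal E}_n(V)$ is the term of order $n$ in $\ln\langle e^{V(\zeta+\psi)}\rangle_{\cal C}$, this implies the standard estimates~\cite{SW}
\be
|{\cal E}_1(V)|_\eta\le|V|_{\eta+\kappa},\qquad
|{\cal E}_n(V)|_\eta\le(\alpha/\kappa^2)^{n-1}|V|_{\eta+3\kappa}^n .
\label{eq:tree}
\ee
To see this, note that there are $(n-2)!/\prod_i(d_i-1)!$ trees with degrees $d_i$, where $\sum_id_i=2(n-1)$. The tree lines attach to vertex $i$ in $d_i!\binom{2m_i}{d_i}$ ways, and each line gives a factor $\alpha$ upon integration. Every other leg is either external or contracted, and gives $\eta+\kappa$. Equation~(\ref{eq:tree}) then follows from $\sum_dd\binom{2m}{d}\kappa^d(\eta+\kappa)^{2m-d}\le(\eta+3\kappa)^{2m}$. The same argument applies when the $n$ vertices are different functionals.

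For $\re\mu\le2/\tau_j$, Eq.~(\ref{eq:Cj}) shows that $C_j$ has $\alpha\le C\tau_j$. Since $\hat h$ decays faster than any power in a right half plane, $|\hat C_j|\le C\tau_j(1+\tau_j|E|)^{-4}$, and we may take $\kappa^2=\kappa_0^2/\tau_{j+1}$ with a constant $\kappa_0$.

For $\mu\in{\cal X}_Q$ we have $|E|\ge1$ and $|\hat G_0|\le C|E|^{-1}(1+\tau_0|E|)^{-4}$. For large $\ell$, the sum over $\bk$ and $\omega$ is at most a constant times the integral of this bound over the complex $E$ plane. Enlarging $\kappa_0$ if necessary, we may therefore take $\kappa^2=\kappa_0^2/\tau_0$ for $G_0$. The constant $\kappa_0$ depends on $M$ but not on $\tau_*$.

The rescaling step of the RG is implemented by the norm
\be
\|V\|_j=\tau_j^2\,|V|_{A/\sqrt{\tau_j}},\qquad A=6\kappa_0 ,
\ee
which weights $|V_m|$ by $\tau_j^{2-m}$. Write Eq.~(\ref{eq:step}) as $V^{(j)}={\cal L}V^{(j+1)}+{\cal N}(V^{(j+1)})$, with ${\cal L}$ the linear part. For $\re\mu\le2/\tau_j$,
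\begin{subequations}
\label{eq:one}
\begin{align}
\|{\cal L}V\|_j&\le M^2\|V\|_{j+1},\label{eq:onea}\\
\|({\cal L}V)_{m\ge3}\|_j&\le4^6M^{-1}\|V\|_{j+1},\label{eq:oneb}\\
\|{\cal N}(V)-{\cal N}(V')\|_j&\le Cy\,\|V-V'\|_{j+1},\label{eq:onec}
\end{align}
\end{subequations}
where the last line holds if $\|V\|_{j+1}$ and $\|V'\|_{j+1}$ are at most a sufficiently small number $y$.

Indeed, $S_{j+1}$ has $L^1$ norm at most $e^{2/M}\le2$, so we apply Eq.~(\ref{eq:tree}) with $\eta=2A/\sqrt{\tau_j}$. Both $\eta$ and $3\kappa$ are at most $\eta_1=A/(2\sqrt{\tau_{j+1}})$, and $\alpha/(\kappa^2\tau_{j+1}^2)\le C$. This gives Eqs.~(\ref{eq:onea}) and (\ref{eq:onec}). For $m\ge3$ we can first replace $\eta$ by $\eta_1$, gaining a factor $(\eta/\eta_1)^6=4^6M^{-3}$, which gives Eq.~(\ref{eq:oneb}). We now fix $M$ so that $4^6/M\le M^{-\theta}/4$.

\section{The running coupling}
\label{sec:run}

Since the terms with $m\ge3$ contract, it remains to control the constant ($m=0$), the self-energy ($m=1$) and the two-body vertex ($m=2$). Unfolding Eq.~(\ref{eq:step}), $V^{(j)}$ is a sum of connected graphs made of bare vertices. Each external leg carries $K_{a/2}S_{j+1}\cdots S_N$. Each internal line carries $e^{-a\epsilon}S_N^2(1-S_j^2\cdots S_{N-1}^2)D^{-1}$, whose kernel is
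\be
e^{\mu\tau}K_{\tau+a}(\br)\chi_j(\tau),\qquad
\chi_j(\tau)={\rm Prob}(\xi_N<\tau<\xi_N+\dots+\xi_j).
\ee
The function $\chi_j$ equals one for $2\tau_N<\tau\le\tau_j$ and vanishes outside $(0,4\tau_j)$.

All lines and legs thus have positive durations, and $\mu$ enters a graph only through $e^{\mu{\cal T}}$, where ${\cal T}$ is the sum of these durations. A directed cycle must wind around the time circle, and so forces ${\cal T}\ge1$. If ${\cal T}<1$, the vertices can therefore be ordered so that every line runs forward. The first vertex then has two external $\psi$ legs, so $m\ge2$. If $m=2$, the second vertex must receive both lines leaving the first, and so on. Hence the only graphs with $m\le2$ and ${\cal T}<1$ are the two-body ladders.

Let $W$ be the part of $V^{(j)}$ with $m\le2$, let $\Lambda$ be the sum of the ladders, and let $\Lambda_<$ be its part with ${\cal T}<1$. Let $s\in[0,1)$ be the fractional part of the sum of the external $\bar\psi$ times minus the sum of the external $\psi$ times. Since ${\cal T}-s$ is a nonnegative integer, we have, order by order in $u$,
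\be
W(\mu)=\Lambda_<(\mu)+\sum_{k\ge1}e^{(\mu-\nu)(s+k)}\int_0^{2\pi}\frac{d\varphi}{2\pi}\,
e^{-i\varphi(s+k)}\,W(\nu+i\varphi).
\label{eq:fourier}
\ee
We take $\nu=2/\tau_j$ and $\re\mu\le1/\tau_j$. Suppose that $W$ and $\Lambda$ are bounded and analytic in $u$ on a connected domain containing $u=0$. The sum then converges uniformly, so Eq.~(\ref{eq:fourier}) holds on the whole domain by analytic continuation. It follows that
\be
\|W(\mu)-\Lambda_<(\mu)\|_j\le\frac{1}{e^{1/\tau_j}-1}\ \sup_{\re\mu'=2/\tau_j}\|W(\mu')\|_j .
\label{eq:wind}
\ee
Because Eq.~(\ref{eq:fourier}) is linear, the same bound holds for the difference between two theories with different cutoffs $a$.

We next estimate the ladder. Let $I_a$ be the interval $[-\ln(1/a),0]$. Consider two cutoffs $a'\le a$, and let $d$ be the distance from $L$ to $I_{a'}$. We take $N$ and $\ell$ so large that $\tau_N\le aa'$ and $e^{-\ell^2/2}\le a'$. We claim that, for $d$ larger than a constant and $\re\mu\le1/\tau_j$,
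\be
\|\Lambda^a_<\|_j\le\frac Cd,\qquad
\|\Lambda^a_<-\Lambda^{a'}_<\|_j\le\frac Cd\Big(\frac a{\tau_j}\Big)^\theta .
\label{eq:lad}
\ee
The $\mu$ dependence is $e^{\mu{\cal T}}$ with ${\cal T}\ge0$. It therefore suffices to bound the full ladder on the infinite time axis at $\mu=1/\tau_j$.

Without its legs, the ladder is $2\int\bar\Phi\,\Gamma\,\Phi$, where $\hat\Gamma=(1/u-\hat\Pi)^{-1}$ and $\Pi$ is twice the square of an internal line. Rescale times by $\tau_j$ and lengths by $\sqrt{\tau_j}$, and write $\bar a=a/\tau_j$ and $\Omega=\epsilon_q/2-i\omega$. Then
\be
\hat\Pi(\bq,\omega)=\int_0^4\frac{d\tau}{\tau+\bar a}\,\chi_j^2\,g,\qquad
g=e^{2\tau-\Omega\tau-\bar a\epsilon_q/2}.
\label{eq:bubble}
\ee
In the box, one of the two heat kernels in $\Pi$ is replaced by its periodic sum. Using $K_\tau(\br)K_\tau(\br+{\bf R})=K_{2\tau}({\bf R})K_{\tau/2}(\br+{\bf R}/2)$, this changes $\hat\Pi$ and its first two derivatives by $O(e^{-\ell^2/2})$. Setting $\chi_j=1$ on $0<\tau<1$ changes them by $O(\tau_N/a')$. Both errors are $O(a)$, and we absorb them in the estimates below.

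Up to a bounded error, we may restrict Eq.~(\ref{eq:bubble}) to $\tau<1$ and drop the factor $e^{2\tau}$. Let $\tau_\Omega=\min(1,|\Omega|^{-1})$. The range $\tau>\tau_\Omega$ contributes $O(1)$, by an integration by parts, and for $\tau<\tau_\Omega$ we have $|e^{-\Omega\tau}-1|\le|\Omega|\tau$. Thus
\be
\hat\Pi=e^{-\bar a\epsilon_q/2}\ln(1+\tau_\Omega/\bar a)+O(1).
\ee
This lies within a bounded distance of $[0,\ln(1/a)]$, so Eq.~(\ref{eq:bare}) gives $|1/u-\hat\Pi|\ge d-C$.

The first and second derivatives of $\hat\Pi$ with respect to $(\bq,\omega)$ are bounded by moments of the positive kernel $\Pi$. These moments are bounded uniformly in $\bar a$, since each power of $\tau$ or $r$ supplies at least a factor $(\tau+\bar a)^{1/2}$. Hence $\hat\Gamma$ and its first two derivatives are at most $C/d$.

The legs convert this into an $L^1$ bound. Each leg is the convolution of $S=K_{\min(a,\tau_j)/2}*S_{j+1}$ with a kernel of $L^1$ norm at most 2. In rescaled variables, $S$ is a Schwartz function that depends smoothly on $\bar a\in[0,1]$. Let $F_Y(X)=S(X)S(X+Y)$, where $X$ and $Y$ are space-time points. The Sobolev inequality $\|f\|_1\le C\|\hat f\|_{H^2}$, valid in three dimensions, gives
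\be
\|\Lambda\|_j\le C\int d^3Y\,\|F_Y*\Gamma\|_1\le C\int d^3Y\,\|\hat F_Y\hat\Gamma\|_{H^2}\le\frac Cd .
\label{eq:sob}
\ee
This is the first bound in Eq.~(\ref{eq:lad}), and it implies the second when $\bar a\ge1$.

For $\bar a<1$, we use
\be
\frac{\partial}{\partial\bar a}\Big[\ln\bar a+\int_0^1\frac{g\,d\tau}{\tau+\bar a}\Big]
=\frac1{1+\bar a}+\int_0^1d\tau\Big[\frac{\partial_{\bar a}g}{\tau+\bar a}-\frac{g-1}{(\tau+\bar a)^2}\Big].
\ee
Together with their first two derivatives in $(\bq,\omega)$, the functions $\partial_{\bar a}g$ and $(g-1)/(\tau+\bar a)$ are bounded by $C(1+|\Omega|)^2$. The right side is therefore at most $C(1+|\Omega|)^2\ln(2/\bar a)$, and the range $1<\tau<4$ obeys the same bound.

Integrating over the cutoff, the values of $1/u-\hat\Pi$ at $a$ and $a'$ differ by at most $C(1+|\Omega|)^2\bar a^\theta$, again with two derivatives. The corresponding difference of $\hat\Gamma$ has an additional factor $d^{-2}$. The polynomial in $\Omega$ is absorbed by $\hat F_Y$ in Eq.~(\ref{eq:sob}), and the change in $S$ is $O(\bar a)$. This proves Eq.~(\ref{eq:lad}).

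\section{Integrating the RG equation}
\label{sec:int}

We can now close the flow. Fix $\tau_*$ so small that $(M^2+1)/(e^{1/\tau_*}-1)\le M^{-\theta}/4$, and let $y_j$ be the supremum of $\|V^{(j)}\|_j$ over $\re\mu\le1/\tau_j$. Initially, $y_N\le2A^4|u|\le C/d$.

If $y_{j+1}$ is small, Eq.~(\ref{eq:one}) defines $V^{(j)}$ on the larger half plane $\re\mu\le2/\tau_j$, with norm at most $(M^2+1)y_{j+1}$. It is a uniformly convergent sum of functions analytic in $\mu$ and $L$. The domain of $L$, defined by a lower bound on $d$, is connected and contains $L=\infty$, which is $u=0$. Thus Eq.~(\ref{eq:wind}) applies.

We split $V^{(j)}$ into $\Lambda_<$, $W-\Lambda_<$, and the terms with $m\ge3$. Equations~(\ref{eq:one}), (\ref{eq:wind}) and (\ref{eq:lad}) then give
\be
y_j\le\frac{C_1}d+\frac12M^{-\theta}y_{j+1}+Cy_{j+1}^2 .
\ee
For $d$ larger than a constant, induction gives $y_j\le4C_1/d$ at every scale.

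The map in Eq.~(\ref{eq:step}) does not depend on $a$. The same estimates therefore apply to the difference between the flows with cutoffs $a$ and $a'$, whose norm $\delta_j$ satisfies
\be
\delta_j\le\frac{C_2}d\Big(\frac a{\tau_j}\Big)^\theta+\frac34M^{-\theta}\delta_{j+1}.
\ee
Since $\tau_N\le a$, the bound $\delta_j\le(4C_2/d)(a/\tau_j)^\theta$ holds at $j=N$, and hence for all $j$.

The last step is the average with covariance $G_0$, for $\mu\in{\cal X}_Q$. We need the $L^1$ norm $\alpha$ of $G_0$. For $\re\mu\le-1$, its kernel is bounded by $e^{-\tau}K_\tau$ with $\tau>0$, so $\alpha\le1$. Otherwise, the Schwarz inequality with the weight $1+r^2/Q$ gives
\be
\alpha\le\sqrt{\pi Q}\,\big\|(1-Q^{-1}\nabla_\bk^2)\hat G_0\big\|_2 .
\ee
As a function of $E$, the $n$th derivative of $\hat G_0$ is bounded by $C|E|^{-n-1}(1+\tau_0|E|)^{-1}$. Also $\pi\nabla_\bk^2=\epsilon_k\partial_E^2+\partial_E$, with $\epsilon_k\le Q+|E|$ and $|E|\ge1$. The function inside the norm is thus at most $C|E|^{-1}(1+\tau_0|E|)^{-1}$, and $\alpha\le C\sqrt{Q\ln(2Q)}\le CQ$.

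We apply Eq.~(\ref{eq:tree}) with $\eta=0$. The series for $\ell^{-2}\ln\langle e^{V^{(0)}}\rangle_{G_0}$ is bounded by a geometric series with first term $y_0/\tau_0^2$ and ratio $\alpha y_0/(\kappa_0^2\tau_0)$, both at most $CQ^2/d$. We choose $R$ to be a large constant times $Q^2$, so that the ratio is less than $\frac12$ for $d\ge R$. The pressure $p_a$ at cutoff $a$ is then analytic, and
\be
|p_a-p_0|\le CQ^2/d,\qquad |p_a-p_{a'}|\le C(Qa)^\theta ,
\label{eq:final}
\ee
uniformly for large $N$ and $\ell$.

As $N\to\infty$, the propagator $e^{-a\epsilon}G_N$ converges boundedly to the smeared thermal propagator. At equal times it converges to the value at $\tau=0^-$, as normal ordering requires. Each Taylor coefficient in $u$ therefore converges to that of the Dyson series. By Vitali's theorem the pressure converges on the whole domain, and by analytic continuation the limit is $\ell^{-2}\ln Z$.

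The Taylor coefficients also converge as $\ell\to\infty$, because the smeared propagator decays rapidly in space. Vitali's theorem then gives the thermodynamic limit, which still satisfies Eq.~(\ref{eq:final}). The second bound in Eq.~(\ref{eq:final}) gives the limit $a\to0$, proving statement (i).

\section{Summing the series}
\label{sec:sum}

Take the cutoffs $a_n=e^{-n}/Q$, and write
\be
p-p_0=\sum_{n\ge0}\Delta_n,\qquad \Delta_0=p_{a_0}-p_0,\qquad \Delta_n=p_{a_n}-p_{a_{n-1}} .
\ee
Let ${\cal K}_n$ be the closed curve at distance $R$ from the interval $[-n-\ln Q,0]$. By Eq.~(\ref{eq:final}), $\Delta_n(L)$ is analytic outside ${\cal K}_n$, vanishes at infinity, and is bounded by $Ce^{-\theta n}$. Therefore
\be
\Delta_n(L)=\oint_{{\cal K}_n}\frac{dL'}{2\pi i}\,\frac{\Delta_n(L')}{L-L'} .
\label{eq:cauchy}
\ee
The contour has length at most $C(n+R)$, and on it $|L'|\le n+2R$. For real $L>2R$ we also have $|L-L'|\ge L/2$.

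Expanding $1/(L-L')$ to $K$ terms and summing over $n$ gives the expansion in Eq.~(\ref{eq:rem}). Its remainder is at most
\be
\frac{C}{L^{K+1}}\sum_{n\ge0}e^{-\theta n}(n+2R)^{K+1}\le\Big[\frac{C(Q^2+K)}{L}\Big]^{K+1}.
\ee
By construction, $p_k$ is the $a\to0$ limit of the coefficient of $L^{-k}$ in $p_a$, which is a finite sum of Feynman integrals. This proves statement (ii).

Next, define
\be
B(t)=\sum_{n\ge0}\oint_{{\cal K}_n}\frac{dL'}{2\pi i}\,e^{L't}\Delta_n(L').
\ee
The $n$th term is entire in $t$ and bounded by $C(n+R)e^{2R|t|}e^{-\theta n}\max(1,e^{-n\re t})$. Thus $B$ is analytic for $\re t>-\theta$, and its Taylor coefficients are $p_{k+1}/k!$. These do not depend on $\theta$, so $B$ is analytic for $\re t>-1$. Choosing $\theta=4/5$, we obtain
\be
|B(t)|\le CR\,e^{2R|t|}\qquad\text{for }\re t\ge-3/4 .
\label{eq:B}
\ee
Taking the Laplace transform term by term and using Eq.~(\ref{eq:cauchy}) gives the first equality in Eq.~(\ref{eq:main}).

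The second equality follows from the classical theory of factorial series~\cite{Watson,Delabaere}. The map $t=-\ln(1-w)$ sends the disk $|w|<1$ into the region $\re t>-\ln2$, $|\im t|<\pi/2$, where Eq.~(\ref{eq:B}) applies. Hence $B=\sum_nc_nw^n$ is bounded in the disk by $C_Q(1-|w|)^{-2R}$, where $C_Q$ depends on $Q$. Cauchy's estimate gives $|c_n|\le eC_Q(n+1)^{2R}$. Since
\be
\int_0^\infty dt\,e^{-Lt}(1-e^{-t})^n=\frac{n!}{L(L+1)\cdots(L+n)}\sim\Gamma(L)\,n^{-L},
\ee
the series can be integrated term by term for $L>2R+1$. Finally, the identity $t^k/k!=\sum_n\genfrac{[}{]}{0pt}{}{n}{k}w^n/n!$ gives $n!\,c_n=\sum_k\genfrac{[}{]}{0pt}{}{n}{k}p_{k+1}$. This proves statement (iii).

The second virial coefficient illustrates the result. The Beth-Uhlenbeck formula~\cite{Hou} can be written as a Bromwich integral,
\be
p-p_0=2z^2\int\frac{dE}{2\pi i}\,\frac{e^E}{E(L+\ln E)}+O(z^3),
\qquad\text{so that}\qquad B(t)=\frac{2z^2}{\Gamma(1+t)}+O(z^3).
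\label{eq:BU}
\ee
Since $1/\Gamma$ is not of exponential type, the power series in $1/L$ for this coefficient diverges for every $L$. Its Borel sum is nevertheless exact, and includes the contribution $2z^2e^{\beta\eb}$ of the bound-state pole.

\section{Equation of state}
\label{sec:eos}

We now evaluate $p_1$, $p_2$ and $p_3$. In this section we rescale momenta so that $\epsilon_k=k^2$ and $\int_\bk=\int d^2k/\pi$. We write $f(\epsilon)=(e^{\epsilon-\mu}+1)^{-1}$ and $f_i=f(k_i^2)$. Through third order, the connected vacuum graphs are the particle-particle ladders, one particle-hole ring, and graphs with Hartree insertions.

The ladders are the terms in the expansion of $-\int_\bq\sum_{\omega_B}\ln(1-u\Pi_T)$, where $\Pi_T$ is twice the thermal pair bubble and $\omega_B$ is a bosonic frequency. Following Ref.~\cite{NSR}, we convert the frequency sum into an integral over real frequencies weighted by the Bose function $n_B$. We then use $n_B(\epsilon_1+\epsilon_2-2\mu)(1-f_1-f_2)=f_1f_2$. At the energy and momentum of the pair $(\bk_1,\bk_2)$, $1/u-\Pi_T$ tends to $L-X-iY$ as $a\to0$, where
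\be
X+iY=-\ln\frac{|\bk_1-\bk_2|^2}2+i\pi
-2\int_{\bk_3}\frac{f_3}{(\bk_3-\bk_1)\cdot(\bk_3-\bk_2)-i0}.
\label{eq:XY}
\ee
The coefficient of $L^{-k}$ in the sum of the ladders is therefore $2\int_{\bk_1,\bk_2}f_1f_2\,\im(X+iY)^k/(kY)$, a finite-temperature form of the result of Ref.~\cite{KaiserLadder}. The limit $a\to0$ can be taken inside this integral, since at finite $a$ both $X$ and $Y$ are bounded by $C(1+\epsilon_1+\epsilon_2+|\ln|\bk_1-\bk_2||)$.

The ring contributes $\frac13(-2u)^3\int_\bq\sum_{\omega_B}\chi^3$, where
\be
\chi(\bq,\omega_B)=\int_\bk\frac{f(\epsilon_\bk)-f(\epsilon_{\bk+\bq})}{\epsilon_{\bk+\bq}-\epsilon_\bk-i\omega_B}
\ee
is the Lindhard function. It decays as $(1+|\omega_B|+q^2)^{-1}$, so the ring is finite without a cutoff. The graphs without Hartree insertions thus sum to $\sum_k\phi_k/L^k$, with $\phi_1=2\rho^2$ and
\be
\phi_2=2\int_{\bk_1,\bk_2}f_1f_2\,X,\qquad
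\phi_3=2\int_{\bk_1,\bk_2}f_1f_2\Big(X^2-\frac{Y^2}3\Big)-\frac83\int_\bq\sum_{\omega_B}\chi^3 .
\label{eq:phi}
\ee

Hartree insertions shift the chemical potential self-consistently by $2u\rho$. They carry a form factor $e^{-a\epsilon}$, but its effect on these graphs is of order $a$ times powers of $\ln a$, and vanishes in the limit. With primes denoting $\mu$ derivatives, they add
\be
4u^2\rho^2\rho'+u^3\Big[\frac83(\rho^3\rho')'+2\rho D_2'\Big],
\ee
where $D_2=\phi_2+2\rho^2[\ln(1/a)-\gamma]$ is the coefficient of $u^2$ in the ladder sum. The cutoff cancels on using Eq.~(\ref{eq:bare}), leaving
\be
p_1=2\rho^2,\qquad p_2=\phi_2+4\rho^2\rho',\qquad
p_3=\phi_3+2\rho\,\phi_2'+\frac83(\rho^3\rho')' .
\label{eq:p123}
\ee
At order $z^2$ these equal $2z^2$, $2\gamma z^2$ and $2(\gamma^2-\pi^2/6)z^2$, in agreement with Eq.~(\ref{eq:BU}).

To locate the peak we need a more convenient form of $\phi_2$. The angular average of $\ln|\bk_1-\bk_2|^2$ is $\ln\max(\epsilon_1,\epsilon_2)$. Hence $\phi_2=-2U-8J$, with
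\be
U=2\int_0^\infty d\epsilon\,f(\epsilon)\ln\frac\epsilon2\int_0^\epsilon d\epsilon'f(\epsilon'),\qquad
J={\rm P}\!\int_{\bk_1,\bk_2,\bk_3}\frac{f_1f_2f_3}{2(\bk_3-\bk_1)\cdot(\bk_3-\bk_2)} .
\ee
The principal value can be eliminated using the identity
\be
J=\int_0^1dv\int_{\bk,\bq}f(k^2)\,f\big(|v\bk+\sqrt{1-v^2}\,\bq|^2\big)\,f(k^2+q^2).
\label{eq:J}
\ee

By the fugacity expansion and analyticity in $\mu$, it suffices to check Eq.~(\ref{eq:J}) with the three Fermi functions replaced by $e^{-j_i\epsilon}$, $i=1,2,3$. Let $j=j_1+j_2+j_3$, $b_1=j_1j_2/j$, and $b_2=[j_1j_2(j_1+j_3)(j_2+j_3)]^{1/2}/j$. A Gaussian integral shows that the denominator $x$ in $J$ has the two-sided Laplace transform $j^{-1}[b_2^2-(b_1+s)^2]^{-1}$, and hence the weight $e^{b_1x-b_2|x|}/(2jb_2)$. The principal-value integral is then
\be
\frac{{\rm artanh}(b_1/b_2)}{jb_2}=\int_0^1\frac{dv}{(j_1+j_3)(j_2+j_3)-v^2j_1j_2},
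\ee
which is also the value of the Gaussian integral on the right of Eq.~(\ref{eq:J}).

We can now take $\re\mu\to\infty$ with $|\im\mu|\le1$. In Eq.~(\ref{eq:J}), write the three arguments as $s_1\epsilon$, $s_2\epsilon$ and $\epsilon$. The measure is $\epsilon\,d\epsilon$ times an average over $v$ and over the unit three-sphere. Each $s_i$ is uniformly distributed on $[0,1]$, independently of $v$, and $s_1+s_2\le1+v$. With $\bar f=1-f$ and $\bar N(\epsilon)=\int_0^\epsilon\bar f$,
\be
J=\int_0^\infty d\epsilon\,f(\epsilon)\big[\epsilon-2\bar N(\epsilon)+\epsilon\langle\bar f(s_1\epsilon)\bar f(s_2\epsilon)\rangle\big],\qquad
U=2\int_0^\infty d\epsilon\,f(\epsilon)\big[\epsilon-\bar N(\epsilon)\big]\ln\frac\epsilon2 .
\ee
The product $f\bar f\bar f$ is bounded by $C\exp\{-\frac13[|\epsilon-\re\mu|+\epsilon(2-s_1-s_2)]\}$. Since $2-s_1-s_2\ge\frac12[(1-v)+(1-s_1)]$, the average supplies a factor $\epsilon^{-2}$, and the last term in $J$ is $O(1/\mu)$.

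The function $f\bar N$ is exponentially localized near $\epsilon=\mu$, and its integral is $\pi^2/6$ up to exponentially small terms. The Sommerfeld expansion of the remaining terms gives
\be
J=\frac{\mu^2}2-\frac{\pi^2}6+O(1/\mu),\qquad
U=\mu^2\Big[\ln\frac\mu2-\frac12\Big]+\frac{\pi^2}3+O(1/\mu).
\ee
Therefore
\be
p_2=-2\mu^2\ln\frac\mu2+\mu^2+\frac{2\pi^2}3+O(1/\mu).
\label{eq:p2}
\ee
The leading terms reproduce the known second-order ground-state energy~\cite{Engelbrecht,Beane}. Relative to the ideal gas, this is $1-2/L_F+(3-4\ln2)/L_F^2$, with $L_F=\ln(2\epsilon_{\rm F}/\eb)$.

For comparison with Ref.~\cite{US}, we invert the density at fixed $\bar n=\pi n/mT$. The Hartree terms in Eq.~(\ref{eq:p123}) cancel, and
\be
\beta\mu=\ln(e^{\bar n}-1)-\frac{2\bar n}L
-\frac12\frac{d}{d\bar n}\Big[\frac{\phi_2}{L^2}+\frac{\phi_3}{L^3}\Big]+O(L^{-4}),
\label{eq:mu}
\ee
where the $\phi_k$ are evaluated at $z=e^{\bar n}-1$. The interpolation formula of Ref.~\cite{US} has the interaction term $-2\bar n/[L+\ln(2\sqrt{1+\bar n^2})]$. It is exact at order $1/L$ and captures the logarithm at order $1/L^2$. The exact coefficient of $1/L^2$ is $-2\gamma\bar n$ for $\bar n\ll1$ and $2\bar n[\ln(\bar n/2)+2]$ for $\bar n\gg1$, whereas that formula gives $2\bar n\ln2$ and $2\bar n\ln(2\bar n)$.

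\section{The density peak}
\label{sec:peak}

Since Eq.~(\ref{eq:rem}) holds for complex $\mu$, it can be differentiated using Cauchy's estimate. This gives controlled expansions of the density and the compressibility, and determines the shape of $r(\mu)=n/n_0=p'/2\rho$ at large $L$.

First consider $\mu\le\mu_1$, for any fixed $\mu_1$. The function $p-p_0-p_1/L$ is $O(L^{-2})$. It is also analytic in the disk $|z|<1/e$, with a double zero at $z=0$, because the interaction requires two particles. Hence
\be
r'=\frac{2\rho''}{L}\big[1+O(1/L)\big]>0
\ee
uniformly in this range, where $\rho''=z/(1+z)^2$.

For $\mu_1\le\mu\le L^{1/7}$, we use Eq.~(\ref{eq:rem}) with $K=2$ and $Q=\mu+1$, together with Eq.~(\ref{eq:p2}):
\be
r=1+\frac{2\rho'}L-\frac{2\ln(\mu/2)+O(\mu^{-2})}{L^2}+O(\mu^5/L^3).
\label{eq:r}
\ee
The error terms keep their order under differentiation, so
\be
\tfrac12\mu L^2r'=L\mu\rho''-1+O(1/\mu)+O(\mu^6/L).
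\ee
For $\mu_1$ and $L$ large, the two errors together are smaller than $\frac12$. Thus $r'$ changes sign in this range, and at any zero we have $\frac12\le L\mu\rho''\le\frac32$, which forces $\mu\sim\ln L$. At such a point the term $2\rho'''/L\simeq-2\rho''/L$ dominates $r''$, so $r''<0$.

It follows that $n/n_0$ has exactly one stationary point for $\mu\le L^{1/7}$, and that this point is a maximum. It satisfies $L\mu_*e^{-\mu_*}=1+O(1/\mu_*)$, so that, restoring $\beta$,
\be
\beta\mu_*=\ln L+\ln\ln L+O\Big(\frac{\ln\ln L}{\ln L}\Big),\qquad
\frac n{n_0}\Big|_{\mu_*}=1+\frac2L-\frac2{L^2}\Big[\ln\frac{\ln L}2+o(1)\Big].
\label{eq:peak}
\ee

Equation~(\ref{eq:r}) displays the mechanism. The ratio rises with the degeneracy factor $\rho'=z/(1+z)$, and it falls because the coupling runs with the Fermi energy, as proposed in Ref.~\cite{US}. The mean-field pairing transition, however, lies at $\beta\mu\simeq\frac12\pi^2e^{L-2\gamma}$. The proximity of the peak to that transition found in Ref.~\cite{US} therefore does not persist at weak coupling, where the peak lies well inside the region in which the pressure is analytic.

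\section{Concluding remarks}
\label{sec:end}

We have constructed the equation of state of the weakly attractive zero-range 2D Fermi gas by a convergent RG. At any fugacity, the perturbative coefficients determine the pressure exactly through Eq.~(\ref{eq:main}), and truncation at any order is controlled by Eq.~(\ref{eq:rem}). Equations~(\ref{eq:XY})--(\ref{eq:p123}) give the first three coefficients as explicit integrals that connect the virial and degenerate regimes, and Eq.~(\ref{eq:peak}) gives the position and height of the density peak.

The proof covers $L>c\max(1,\beta\mu)^2$. We have not optimized $c$, and do not claim that the couplings of Refs.~\cite{Fenech,Boettcher} lie in this range. Nor have we evaluated the integrals numerically or compared them with data. The restriction on $\beta\mu$ arises because we integrate out all modes below the Fermi energy in a single step. Combining the present UV construction with a multiscale analysis of the Fermi surface~\cite{DR,BGM} may extend the result toward the superfluid transition.

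\end{document}
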